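\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Cok}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dimv}{\underline{\dim}}

\begin{document}

\title[The rank criterion for $\tau$-regular modules]
{A short proof of the rank criterion for $\tau$-regular modules}
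\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bobi\'nski and Schr\"oer proved that the $\tau$-regular modules over a
finite-dimensional algebra are those whose minimal projective presentation
has maximal rank. We give a short and self-contained proof, which consists in
solving one system of polynomial equations in two different orders. The result
is a formula, valid for every module, which expresses the failure of
$\tau$-regularity as the codimension of a rank stratum. Plamondon's description
of the generically $\tau$-regular components, an ingredient of the original
proof, becomes a corollary.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\numberwithin{equation}{section}
\tableofcontents

\parskip2mm


\section{Introduction and main results}


We fix a finite-dimensional algebra $A$ over an algebraically closed field $K$
of arbitrary characteristic.

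\subsection{Modules and their presentations}
The $A$-modules with dimension vector $\bd$ are parametrized by an affine
variety $\md(A,\bd)$, in which the isomorphism class of a module $M$ is an
orbit $\cO_M$. Write $\dim_x X$ for the largest dimension of an irreducible
component of a variety $X$ passing through $x$, and put
\begin{align*}
c(M) &:= \dim_M \md(A,\bd) - \dim \cO_M,
\\
E(M) &:= \dim \Hom_A(M,\tau_A(M)),
\end{align*}
where $\tau_A$ is the Auslander-Reiten translation. Following \cite{BS25}, a
module with $c(M) = E(M)$ is called \emph{$\tau$-regular}. An irreducible
component of $\md(A,\bd)$ is \emph{generically $\tau$-regular} if it has a
dense open subset consisting of such modules. These components go back to
Geiss, Leclerc and Schr\"oer \cite{GLS12}.

Modules can also be parametrized by their projective presentations. For
projective modules $P_1$ and $P_0$ we use the notation
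\begin{align*}
\cH &:= \Hom_A(P_1,P_0),
\\
r(P_1,P_0) &:= \max\{ \rk(g) \mid g \in \cH \},
\\
\cH_\bd &:= \{ g \in \cH \mid \dimv(\Coker(g)) = \bd \}.
\end{align*}
The non-empty sets $\cH_\bd$ are the \emph{strata} of $\cH$. For
$f \in \cH_\bd$ with cokernel $M$ let
\begin{align*}
\codim_f \cH_\bd &:= \dim \cH - \dim_f \cH_\bd,
\\
E(f) &:= \dim \Coker\bigl(\Hom_A(f,M) \colon \Hom_A(P_0,M) \to \Hom_A(P_1,M)\bigr).
\end{align*}

\subsection{Main results}
Our aim is a simple proof of the following result,
which is \cite[Theorem~1.1]{BS25}.

\begin{Thm}[Bobi\'nski, Schr\"oer]\label{thm:main}
Consider a projective presentation
$$
P_1 \xrightarrow{f} P_0 \to M \to 0
$$
of an $A$-module $M$.
\begin{itemize}\itemsep2mm
\item[(i)]
The equality $\rk(f) = r(P_1,P_0)$ implies that $M$ is $\tau$-regular.
\item[(ii)]
For a minimal presentation the converse holds as well.
\end{itemize}
\end{Thm}

Both parts are read off from one identity.

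\begin{Thm}\label{thm:formula}
Every projective presentation $P_1 \xrightarrow{f} P_0 \to M \to 0$ satisfies
$$
E(f) - c(M) = \codim_f \cH_\bd,
$$
where $\bd = \dimv(M)$.
\end{Thm}

The proof of Theorem~\ref{thm:main} in \cite{BS25} starts from generic points,
where the statement is a theorem of Plamondon \cite{P13}; see also Fei
\cite[Section~3.2]{F23}. It works with Derksen and Fei's variety $Z$ of
exact sequences $P_1 \to P_0 \to N \to 0$ from \cite[Section~2]{DF15}. The
fibres of the projection $Z \to \md(A,\bd)$ are described through the orbits
of $\Aut_A(P_1) \times \Aut_A(P_0)$ in $\cH$, and the dimensions of these
orbits are computed. This gives a version of Theorem~\ref{thm:formula} for
generic points, see \cite[Section~5.2]{BS25}. The passage to arbitrary modules
then relies on Fei's semicontinuity lemma for presentations
\cite[Lemma~3.2]{BS25}, on the decomposition of general presentations
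\cite[Corollary~4.2]{DF15}, and on Voigt's Lemma.

We keep the variety $Z$ and use none of these results. The equations of $Z$
are linear in each of its three unknowns. We solve them for one unknown at a
time, and at each step the rank of the system is constant. Cramer's rule
therefore gives the local dimension of $Z$ at \emph{every} point.
Theorem~\ref{thm:formula} compares the answers obtained from two orders of the
unknowns.

The individual steps have precedents. Derksen and Fei note in
\cite[Section~2]{DF15} that exactness is an equation together with an open
condition, and that $Z$ is a principal bundle over $\cH_\bd$; our Steps~3
and~4 are an elementary form of the latter fact. Bongartz and
Huisgen-Zimmermann \cite{BHZ01} compare module varieties with Grassmannians of
submodules of a projective module by means of smooth morphisms, an idea which
they trace to Gabriel. Darmajid and Jensen \cite{DJ13} study varieties of
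complexes of fixed rank by factoring morphisms into bundles and open
immersions. The vector bundle in our Step~2 is used, for one fixed module, by
Mousavand and Paquette \cite[Lemma~2.2]{MP26}. What we add is the combination
of these steps into a count at each point, which makes the generic theory
unnecessary.

Plamondon's theorem \cite[Theorem~1.2]{P13}, in the form
\cite[Theorem~5.1]{BS25}, is now a consequence.

\begin{Cor}[Plamondon]\label{cor:plamondon}
For projective modules $P_1$ and $P_0$, the modules isomorphic to the cokernel
of a map $P_1 \to P_0$ of maximal rank form an irreducible open subset
$\cZ_{P_1,P_0}^\circ$ of a single variety $\md(A,\bd)$. The closures of these
subsets are exactly the generically $\tau$-regular components.
\end{Cor}

\subsection{Conventions}
Modules are finite-dimensional left modules. We abbreviate
$\dim \Hom_A(M,N)$ to $\hom_A(M,N)$ and $\Hom_K(-,K)$ to $D$. The rank of a
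homomorphism is its rank as a $K$-linear map.

A variety is a locally closed subset of an affine space, and it may be
reducible. The number $\dim_x X$ does not change when $X$ is replaced by an
open neighbourhood of $x$.

\subsection{Organization of the article}
Section~\ref{sec:preliminary} consists of three standard lemmas, all with
proofs. Theorem~\ref{thm:formula} (= Theorem~\ref{thm:formulab}) and
Theorem~\ref{thm:main} are proved in Section~\ref{sec:rank}.
Section~\ref{sec:components}, which is not needed for them, derives
Corollary~\ref{cor:plamondon}.


\section{Projective presentations and linear equations}\label{sec:preliminary}


\subsection{Presentations and the Auslander-Reiten translation}

\begin{Lem}\label{lem:E}
For a projective presentation $P_1 \xrightarrow{f} P_0 \to M \to 0$ we have
$$
E(f) = \hom_A(M,M) - \hom_A(P_0,M) + \hom_A(P_1,M).
$$
Moreover $E(f) \ge E(M)$, with equality if the presentation is minimal.
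\end{Lem}

\begin{proof}
The formula holds because $\Hom_A(f,M)$ has kernel $\Hom_A(M,M)$.

Let $C_f$ be the cokernel of $\Hom_A(f,A)$. For projective $P$ there is a
natural isomorphism $\Hom_A(P,A) \otimes_A M \cong \Hom_A(P,M)$. Hence
$\Hom_A(f,M)$ has cokernel $C_f \otimes_A M$, whose dual is
$\Hom_A(M,D(C_f))$. So $E(f) = \hom_A(M,D(C_f))$.

For a minimal presentation, $D(C_f)$ is $\tau_A(M)$ by definition. In general,
let $f_M$ be a minimal presentation and lift $1_M$ to maps of complexes
$f_M \to f \to f_M$. By minimality their composition is invertible. Thus $f_M$
is a direct summand of $f$, and $\tau_A(M)$ is a direct summand of $D(C_f)$.
\end{proof}

\subsection{The open stratum}
Let $S(1),\ldots,S(n)$ represent the simple modules, and let $P(i)$ be the
projective cover of $S(i)$. For $g \in \cH$ put
$$
\rk_i(g) := [\Ima(g):S(i)] = \rk(\Hom_A(P(i),g)).
$$
The strata are the common level sets of the lower semicontinuous functions
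$\rk_1,\ldots,\rk_n$, so they are locally closed.

\begin{Lem}\label{lem:stratum}
The maps of maximal rank form one stratum, which is open in $\cH$. For
$f \in \cH_\bd$ the following are equivalent:
\begin{itemize}\itemsep2mm
\item[(i)] $\rk(f) = r(P_1,P_0)$;
\item[(ii)] $\codim_f \cH_\bd = 0$.
\end{itemize}
\end{Lem}

\begin{proof}
Each $\rk_i$ is maximal on a dense open subset of the vector space $\cH$. The
intersection of these $n$ subsets is a dense open stratum. Since
$\rk = \sum_i \dim S(i) \cdot \rk_i$, it is the set of maps of maximal rank.
All other strata lie in its complement, which has smaller dimension than $\cH$.
\end{proof}

The proof also shows that having maximal rank is invariant under Morita
equivalence, since the functions $\rk_i$ are.

\subsection{Families of linear equations}

\begin{Lem}\label{lem:cramer}
Let $T$ be a variety and $V$ a finite-dimensional vector space. Let
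$Y \subseteq T \times V$ be defined by finitely many linear equations in
$v \in V$, possibly inhomogeneous, whose coefficients are regular functions of
$t \in T$. Assume that for every $t$ the set of solutions is non-empty and has
dimension $m$. Then $T$ is covered by open subsets $U$ such that
$Y \cap (U \times V) \cong U \times K^m$ over $U$. In particular, all
$(t,v) \in Y$ satisfy
$$
\dim_{(t,v)} Y = \dim_t T + m.
$$
\end{Lem}

\begin{proof}
The coefficient matrix has constant rank $k := \dim V - m$. So $T$ is covered
by the open sets $U$ on which a given $k \times k$ minor does not vanish. For
$t \in U$, the $k$ equations belonging to this minor define an affine subspace
of dimension $m$. It contains the solution set of the whole system and hence
equals it. By Cramer's rule these equations express $k$ coordinates of $v$ as
regular functions of $t$ and of the other $m$ coordinates, which are free.
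\end{proof}


\section{The rank criterion}\label{sec:rank}


\subsection{Varieties of modules}
As in \cite[Section~3.1]{BS25}, module varieties are defined after passing to
a Morita equivalent algebra given by a quiver with relations. So let
$A = KQ/I$, where $Q$ has vertices $1,\ldots,n$ and $I$ is admissible.

For $\bd = (d_1,\ldots,d_n)$, let $\rep(Q,\bd)$ be the vector space of tuples
$N = (N_a)_a$ of linear maps $N_a \colon K^{d_{s(a)}} \to K^{d_{t(a)}}$, one
for each arrow $a \colon s(a) \to t(a)$. The tuples annihilated by $I$ form the
closed subset $\md(A,\bd)$. Each of them is a module structure on the graded
space $K^\bd := \bigoplus_i K^{d_i}$.

The set $\cO_M$ is an orbit of $G_\bd := \prod_i \GL_{d_i}(K)$ with stabilizer
$\Aut_A(M)$. Therefore
\begin{equation}\label{eq:c}
c(M) = \dim_M \md(A,\bd) - \dim G_\bd + \hom_A(M,M).
\end{equation}
We also use that $\hom_A(P,N)$ depends only on $\dimv(N)$ if $P$ is
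projective. Indeed, $\hom_A(P(i),N) = d_i$.

\subsection{Solving the equations in two orders}\label{subsec:count}

\begin{Thm}\label{thm:formulab}
Let $M \in \md(A,\bd)$, and let
$P_1 \xrightarrow{f} P_0 \xrightarrow{p} M \to 0$ be a projective
presentation. Then
$$
E(f) - c(M) = \codim_f \cH_\bd.
$$
\end{Thm}

\begin{proof}
Let $L$ be the vector space of graded linear maps
$\pi = (\pi_i)_i \colon P_0 \to K^\bd$. For
$(g,\pi,N) \in \cH \times L \times \rep(Q,\bd)$ consider the equations
\begin{align}
N_a \pi_{s(a)} &= \pi_{t(a)} (P_0)_a \quad \text{for all arrows } a,
\label{eq:hom}
\\
\pi g &= 0.
\label{eq:zero}
\end{align}
The first says that $\pi$ is a homomorphism $P_0 \to N$. Let $Z$ be the set of
solutions with $N \in \md(A,\bd)$ for which
$$
P_1 \xrightarrow{g} P_0 \xrightarrow{\pi} N \to 0
$$
is exact. It contains $z := (f,p,M)$. We compute $\dim_z Z$ twice. Each of the
four steps below is an application of Lemma~\ref{lem:cramer}.

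The first computation starts from $N$.

\noindent\emph{Step 1: solve for $\pi$.}
For $N \in \md(A,\bd)$, the solutions $\pi$ of \eqref{eq:hom} form the space
$\Hom_A(P_0,N)$, of dimension $\hom_A(P_0,M)$. Among the resulting pairs
$(\pi,N)$, those with $\pi$ surjective form an open subset $Y$.

\noindent\emph{Step 2: solve for $g$.}
For $(\pi,N) \in Y$, the solutions $g$ of \eqref{eq:zero} form the kernel of
$$
\cH \to \Hom_A(P_1,N), \qquad g \mapsto \pi g.
$$
This map is onto because $P_1$ is projective, so its kernel has dimension
$\dim \cH - \hom_A(P_1,M)$. Among the resulting triples, $Z$ is defined by the
open condition $\rk(g) \ge \dim P_0 - \dim M$. Hence
\begin{equation}\label{eq:first}
\dim_z Z = \dim_M \md(A,\bd) + \hom_A(P_0,M) + \dim \cH - \hom_A(P_1,M).
\end{equation}

The second computation starts from $g$.

\noindent\emph{Step 3: solve for $\pi$.}
For $g \in \cH_\bd$, the solutions $\pi$ of \eqref{eq:zero} are the graded
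linear maps $\Coker(g) \to K^\bd$. They form a space of dimension
$\sum_i d_i^2 = \dim G_\bd$. Among the resulting pairs $(g,\pi)$, those with
$\pi$ surjective form an open subset $Y'$.

\noindent\emph{Step 4: solve for $N$.}
For $(g,\pi) \in Y'$, the map $\Coker(g) \to K^\bd$ induced by $\pi$ is
bijective. So \eqref{eq:hom} has exactly one solution $N \in \rep(Q,\bd)$,
namely the $A$-module structure transported from $\Coker(g)$. The resulting
triples are precisely the points of $Z$. Hence
\begin{equation}\label{eq:second}
\dim_z Z = \dim_f \cH_\bd + \dim G_\bd.
\end{equation}

Comparing \eqref{eq:first} with \eqref{eq:second} gives
$$
\codim_f \cH_\bd
= \hom_A(P_1,M) - \hom_A(P_0,M) + \dim G_\bd - \dim_M \md(A,\bd).
$$
By Lemma~\ref{lem:E} and \eqref{eq:c}, the right hand side is $E(f) - c(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Lemma~\ref{lem:E} and Theorem~\ref{thm:formulab}, applied to a minimal
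presentation of $M$, show that $E(M) - c(M)$ is a codimension and thus
non-negative. Applied to the given presentation, they now yield
$$
0 \le E(M) - c(M) \le \codim_f \cH_\bd,
$$
and the second inequality is an equality if the presentation is minimal. By
Lemma~\ref{lem:stratum}, the last term vanishes if and only if
$\rk(f) = r(P_1,P_0)$. This proves (i) and (ii). \qed

\subsection{Examples}

\subsubsection{}
Take $A = K$, and let $f \colon K \to K$ be the zero map. Its cokernel $M = K$
has $c(M) = E(M) = 0$, whereas $E(f) = \codim_f \cH_{(1)} = 1$. So
Theorem~\ref{thm:main}(ii) fails without minimality.

\subsubsection{}
We test Theorem~\ref{thm:formula} at a singular point considered in
\cite[Section~4.3]{BS25}. Let $Q$ be the quiver
$1 \xleftarrow{a} 2 \xleftarrow{b} 3$, let $A = KQ/(ab)$, and let
$\bd = (1,1,1)$. The variety $\md(A,\bd)$ consists of two lines meeting in
$M = S(1) \oplus S(2) \oplus S(3)$, so $c(M) = 1$. The minimal presentation of
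$M$ has
$$
P_1 = P(1) \oplus P(2)
\text{\quad and \quad}
P_0 = P(1) \oplus P(2) \oplus P(3),
$$
and Lemma~\ref{lem:E} gives $E(M) = 3 - 3 + 2 = 2$. Here $\cH \cong K^4$: at
the vertices $1$ and $2$ its elements are given by the matrices
$$
\begin{pmatrix} x & 0 \\ y & u \end{pmatrix}
\text{\quad and \quad}
\begin{pmatrix} u \\ w \end{pmatrix}.
$$
The minimal presentation $f$ is the point $(x,y,u,w) = (0,1,0,1)$. Near it,
$\cH_\bd$ is the hypersurface $xu = 0$. Thus
$\codim_f \cH_\bd = 1 = E(M) - c(M)$.


\section{Generically $\tau$-regular components}\label{sec:components}


\subsection{Openness of the projection}
Let $Z$ be defined by $P_1$, $P_0$ and $\bd$ as in
Section~\ref{subsec:count}. The next statement is \cite[Theorem~2.3]{DF15}.
The argument given there is questioned in \cite[Section~5.2]{BS25}, where only
the openness of the image is established. Steps~1 and~2 give the full
statement.

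\begin{Prop}\label{prop:open}
The projection $q \colon Z \to \md(A,\bd)$ is an open map.
\end{Prop}

\begin{proof}
By Steps~1 and~2, $q$ is a composition of open inclusions and of maps which
are locally projections $U \times K^m \to U$. Such a projection sends an open
set $W$ to the union of the open sets $\{ t \in U \mid (t,v) \in W \}$ with
$v \in K^m$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:plamondon}}
Let $\cH_\bd$ be the stratum of maps of maximal rank. It is irreducible by
Lemma~\ref{lem:stratum}. By Steps~3 and~4 and Lemma~\ref{lem:cramer}, $Z$ is
isomorphic to a non-empty open subset of a variety which is locally trivial
over $\cH_\bd$ with fibre an affine space. So $Z$ is irreducible. Thus
$\cZ_{P_1,P_0}^\circ = q(Z)$ is irreducible, and it is open by
Proposition~\ref{prop:open}. Its closure is therefore an irreducible
component, which is generically $\tau$-regular by Theorem~\ref{thm:main}(i).

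Conversely, let $\cZ$ be an irreducible component containing a $\tau$-regular
module $M$, and let $P_1 \to P_0 \to M \to 0$ be a minimal presentation.
Theorem~\ref{thm:main}(ii) gives $M \in \cZ_{P_1,P_0}^\circ$. This open set
therefore meets $\cZ$ in a dense subset. Its closure is irreducible and
contains $\cZ$, so it equals $\cZ$. \qed


\end{document}
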